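\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\begin{center}
{\Large \textbf{Extremal Lattice Packings: \\ \vskip .2cm
the Tetrahedron Is Not the Worst Case}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip .6cm
\hfill {\sf Things are seldom what they seem.}

\vskip .1cm
\hfill W. S. Gilbert, {\it H.M.S. Pinafore}

\vskip .5cm
\begin{abstract}\noindent
The densest lattice packing of tetrahedra has density $18/49$, and the
tetrahedron is the natural candidate for the convex solid with the smallest
lattice packing density. We show that it is not even a local minimum. Blunting
its four corners gives polytopes $K_\tau$ whose lattice packing density is
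$\frac{18}{49}\bigl(1-\frac{\tau}{189}+O(\tau^2)\bigr)$. Thus F\'ary's theorem
on the triangle does not extend to three dimensions. The proof rests on a formula
for the first variation of the critical determinant at the tetrahedron, valid for
all convex perturbations. It uses no computer calculations.
\end{abstract}

\tableofcontents

\section{Introduction}

For a convex body $K$, let $\delta_L(K)$ be the largest density of a packing by
translates of $K$ along a lattice. This quantity is an affine invariant. How small
can it be in a given dimension, and for which body? The question was put by
A.~Bezdek and W.~Kuperberg \cite{BK}; see also \cite{BMP} and
\cite[Problem 1]{K2}. In the plane the answer is due to F\'ary \cite{F}: one has
$\delta_L(K)\geq 2/3$, with equality only for triangles.

\vskip .2cm
In space the natural candidate is the tetrahedron $T$. The lattice packings of $K$
are governed by the difference body $K-K$, and the ratio $\vol(K-K)/\vol(K)$ is
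largest exactly for simplices \cite{RS}. Groemer \cite{G} found a lattice packing
of tetrahedra of density $18/49$. Hoylman \cite{H} showed, by the method of
Minkowski \cite{M}, that it is optimal. (Betke and Henk \cite{BH} later turned that
method into an algorithm for all three-dimensional polytopes.) The spatial version
of F\'ary's theorem would therefore be the inequality
\begin{equation}\label{guess}
\delta_L(K)\geq \frac{18}{49}\qquad\text{for every convex body }K\subset\R^3\ .
\end{equation}

\vskip .2cm
More is known about neighboring questions. Kallus proved that the
three-dimensional ball is a local minimum of $\delta_L$ among centrally symmetric
bodies \cite{K1}, and that the regular heptagon is a local minimum for
double-lattice packings \cite{K2}. A proof of Reinhardt's conjecture on centrally
symmetric planar bodies has recently been announced by Xue \cite{X}. As far as we
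know, (\ref{guess}) has not been decided, even for bodies close to $T$.

\vskip .2cm
In this paper we prove that (\ref{guess}) is false, and that it fails arbitrarily
close to $T$. The counterexample is easy to describe. Cut off the four corners of
$T$ by planes through the points which trisect the edges. Then put the corners
back, after multiplying their heights by $1-\tau$. For small $\tau>0$ the resulting
polytope $K_\tau$ packs worse than $T$.

\vskip .2cm
Our method comes from the work of Ogievetsky and Shlosman \cite{OS} on cylinders
touching a ball. They study an extremal problem with fewer active constraints than
variables, and certify a strict local extremum by two conditions:
\begin{itemize}
\item[(A)] the differentials satisfy exactly one linear relation, and its
coefficients are positive;
\item[(B)] the same combination of the second differentials is definite, with the
appropriate sign, on the common kernel $E$ of the differentials.
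\end{itemize}
Groemer's lattice is an extremum of this type. A lattice has nine parameters, while
only seven pairs of neighbors touch a given tetrahedron. Four of these pairs are
vertex-to-face contacts, and three are edge-to-edge contacts.

\vskip .2cm
Two facts drive the proof. The first is that the differential of the determinant is
a positive combination of the differentials of the seven constraints, and (B) holds
on the three-dimensional space $E$. This keeps the optimal lattice under control
when the \emph{body} is deformed. The second is that the uniqueness in (A) fails.
The convex relations fill a segment, and at one of its ends three of the four
vertex-to-face contacts have weight zero. So when all four vertices are lowered,
the lattice profits, in the first order, from only one of them. For $K_\tau$ it
gains $\tau/7$ in determinant, whereas the body loses $4\tau/27$ in volume, and
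$4/27>1/7$.

\vskip .2cm
The device of shaving a body at contacts which can be given weight zero is due to
Kallus \cite{K1}, who applied it to the ball in dimensions four and five. His
treatment of the heptagon \cite{K2} also uses conditions like (A) and (B).

\vskip .2cm
A local analysis at Groemer's lattice suffices only if the tetrahedron has no other
optimal lattices. This may well be implicit in Hoylman's enumeration of cases.
Since everything depends on it, we give a complete and independent proof, which
also recovers the value $18/49$.

\vskip .4cm
Here is the plan. Section \ref{manifold} fixes the notation. Section \ref{results}
describes Groemer's lattice and states the results. Section \ref{calc} contains the
calculations at this lattice and the proof of the main theorem. That proof relies
on a general variation formula, established in Section \ref{local}. The optimal
lattices of the tetrahedron are classified in Section \ref{global}. Section
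\ref{discussion} collects some remarks.

\section{Configuration manifold}\label{manifold}

Our configurations are the lattices $\Lambda\subset\R^3$. Two lattices are close if
they have close bases.

\vskip .2cm
For a convex body $K$, let $\|\cdot\|_K$ be the norm with the unit ball $K-K$. The
translates $K+x$, $x\in\Lambda$, form a packing if and only if $\|x\|_K\geq1$ for
all nonzero $x\in\Lambda$. We then call $\Lambda$ \emph{$K$-admissible}, and call
the vectors $x\in\Lambda$ with $\|x\|_K=1$ its \emph{contact vectors}.

\vskip .2cm
We shall use Mahler's compactness theorem, see \cite{GL}: the lattices which have
bounded determinant and no nonzero point in a fixed ball about the origin form a
relatively compact set. In particular, the determinant attains a minimum
$\Delta(K)$ on the set of $K$-admissible lattices. The minimizing lattices are
called \emph{$K$-critical}, and
\[
\delta_L(K)=\frac{\vol K}{\Delta(K)}\ .
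\]

We take for $T$ the regular tetrahedron, of volume $1/3$, with the vertices
\[
v_0=(0,0,0)\ ,\quad v_1=(0,1,1)\ ,\quad v_2=(1,0,1)\ ,\quad v_3=(1,1,0)\ .
\]
Its difference body is a cuboctahedron, and
\[
\|x\|_T=\max\bigl\{\,|x|_\infty\,,\ \tfrac12|x|_1\bigr\}\ .
\]
The square facets of $T-T$ are orthogonal to the coordinate axes. The triangular
facets are orthogonal to the vectors
\[
n_0=(1,1,1)\ ,\quad n_1=(1,-1,-1)\ ,\quad n_2=(-1,1,-1)\ ,\quad n_3=(-1,-1,1)\ .
\]
The norm $\|\cdot\|_T$ is invariant under the group $W$ of the 48 signed
permutations of coordinates. This group is generated by $-\mathrm{Id}$ and the
linear parts of the symmetries of $T$. The latter realize all permutations of
$n_0,\dots,n_3$.

\vskip .2cm
Let $g_k$ be the centroid of the face of $T$ opposite to $v_k$. For
$0\leq\tau\leq1$ we define $K_\tau$ as the convex hull of the sixteen points
\begin{equation}\label{Ktau}
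\tfrac23v_k+\tfrac13v_m\quad(k\neq m)\ ,\qquad\qquad
v_k^\tau=v_k+\tfrac{\tau}{3}\,(g_k-v_k)\ .
\end{equation}
Thus $K_0=T$, and $K_1$ is the Archimedean truncated tetrahedron.

\vskip .2cm
The letters $C$ and $c$ denote positive absolute constants, which may change from
line to line. The constants in $O(\cdot)$ are absolute as well.

\section{The critical point $\Gamma$}\label{results}

Groemer's lattice $\Gamma$ has the basis
\[
a_1=\bigl(1,-\tfrac16,-\tfrac16\bigr)\ ,\quad
a_2=\bigl(-\tfrac16,1,-\tfrac16\bigr)\ ,\quad
a_3=\bigl(-\tfrac16,-\tfrac16,1\bigr)\ .
\]
Its determinant is $\frac23\bigl(\frac76\bigr)^2=\frac{49}{54}$. We put
\[
c_0=a_1+a_2+a_3=\bigl(\tfrac23,\tfrac23,\tfrac23\bigr)\ ,\qquad
c_i=a_i-c_0\quad(i=1,2,3)\ ,
\]
so that, for instance, $c_1=\bigl(\frac13,-\frac56,-\frac56\bigr)$.

\vskip .2cm
Let $x=\sum z_ia_i\in\Gamma$ satisfy $|x|_\infty\leq1$. Since
$x_i-x_j=\frac76(z_i-z_j)$, the integers $z_i$ differ by at most one. So, up to
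sign, $x$ is $kc_0$ or $a_i+kc_0$ with $k\in\mathbb{Z}$. In the first case
$|k|\leq1$, and in the second $k\in\{0,-1\}$. Therefore $\Gamma$ is $T$-admissible
and has exactly seven pairs of contact vectors,
\[
\pm a_1\,,\ \pm a_2\,,\ \pm a_3\,,\qquad
\pm c_0\,,\ \pm c_1\,,\ \pm c_2\,,\ \pm c_3\ .
\]
The vectors $a_i$ lie in the relative interiors of square facets of $T-T$. The
vector $c_k$ lies in the relative interior of the triangular facet with the outer
normal $n_k$.

\subsection{Main results}

\begin{theorem}\label{main}
As $\tau\to0^+$,
\[
\delta_L(K_\tau)=\frac{18}{49}\left(1-\frac{\tau}{189}+O(\tau^2)\right) .
\]
In particular, $\delta_L(K_\tau)<\delta_L(T)$ for all sufficiently small $\tau>0$,
and the tetrahedron is not a local minimum of $\delta_L$.
\end{theorem}

Theorem \ref{main} is a special case of a formula which covers all bodies close to
$T$. For a function $\eta$ on $\R^3$ put
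\[
L(\eta)=\frac37\,\eta(c_0)+\frac67\,
\max\Bigl\{\,\sum_{i=1}^3\eta(a_i)\,,\ \sum_{i=1}^3\eta(c_i)\Bigr\}\ .
\]

\begin{theorem}\label{variation}
Let $K\subset\R^3$ be a convex body, and let $\eta(x)=\|x\|_T-\|x\|_K$. Suppose
that $|\eta(x)|\leq\varepsilon\|x\|_T$ for all $x$, where $\varepsilon$ is smaller
than a certain positive absolute constant. Then
\[
\Delta(K)=\frac{49}{54}
\Bigl(1+\min_{w\in W}L(\eta\circ w)+O(\varepsilon^2)\Bigr)\ .
\]
\end{theorem}

The global input for Theorem \ref{variation} is the following statement. The value
of $\Delta(T)$ in it is Hoylman's \cite{H}.

\begin{theorem}\label{unique}
One has $\Delta(T)=49/54$, and the $T$-critical lattices are exactly the lattices
$w\Gamma$, $w\in W$.
\end{theorem}

\subsection{Toy example}

The maximum in the definition of $L$ means that some contacts can be loosened with
no gain in the first order. Here is the same effect in two variables. Let us
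minimize $f=x-y^2$ near the origin under the constraints
\[
x\geq0\ ,\qquad x+y\geq-s\ ,\qquad x-y\geq-s\ .
\]
For $s=0$ the minimum is at the origin, and all three constraints are active. The
last two cannot be dropped, since without them the origin is not a minimum. Yet for
small $s>0$ the minimum is $-s^2$, attained at $(0,\pm s)$. The reason is that
\[
df=(1-2\mu)\,dx+\mu\,d(x+y)+\mu\,d(x-y)
\]
at the origin for every $\mu\in[0,\frac12]$, including $\mu=0$. For the tetrahedron
the role of the last two constraints is played by the contacts $c_1,c_2,c_3$.

\section{Proof of Theorem \ref{main}}\label{calc}

In the first three subsections we do the calculations which lead to the functional
$L$. In the fourth we evaluate $L$ for the body $K_\tau$.

\subsection{Variation of the norms in the first order}

Let $A$ be the matrix with the columns $a_1,a_2,a_3$. A lattice close to $\Gamma$
has a basis formed by the columns of $A+X$, where the matrix $X=(X_{ij})$ is small.
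Denote the columns of $X$ by $\xi_1,\xi_2,\xi_3$, and their sum by $\xi_0$. The
contact vectors $a_i$, $c_0$, $c_i$ move to
\[
a_i+\xi_i\ ,\qquad c_0+\xi_0\ ,\qquad c_i+\xi_i-\xi_0\ .
\]
The norm $\|\cdot\|_T$ is linear near each contact vector. So for small $X$ the
norms of these vectors are exactly $1+s_i$, $1+t_0$, $1+t_i$, where
\[
s_i=X_{ii}\ ,\qquad
t_0=\tfrac12\langle n_0,\xi_0\rangle=\tfrac12\sum_{i,j}X_{ij}\ ,
\]
\[
t_i=\tfrac12\langle n_i,\xi_i-\xi_0\rangle
=\tfrac12\bigl(X_{jj}+X_{ll}+X_{jl}+X_{lj}-X_{ij}-X_{il}\bigr)\ ,
\qquad\{i,j,l\}=\{1,2,3\}\ .
\]

Let $J$ be the matrix with all entries equal to $1$. Then
$A=\frac16(7\,\mathrm{Id}-J)$ and $A^{-1}=\frac67(\mathrm{Id}+\frac14J)$. Hence the
differential of $\det(A+X)/\det A$ at $X=0$ is
\begin{equation}\label{lambda}
\lambda(X)=\operatorname{tr}(A^{-1}X)=\frac37\,t_0+\frac67\,(s_1+s_2+s_3)\ .
\end{equation}

\subsection{Linear relations between the differentials}

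Summing the expressions for $t_i$ we find
\begin{equation}\label{relation}
t_1+t_2+t_3=s_1+s_2+s_3\ .
\end{equation}
Therefore $\lambda=\frac37t_0+(\frac67-\mu)\sum s_i+\mu\sum_{i\geq1}t_i$ for every
$\mu$, and the coefficients are nonnegative for $0\leq\mu\leq\frac67$. At the
middle of this segment we get the strictly convex relation
\begin{equation}\label{convex}
\lambda=\frac37\,\bigl(s_1+s_2+s_3+t_0+t_1+t_2+t_3\bigr)\ .
\end{equation}

Let $E$ be the common kernel of the seven forms $s_i$, $t_k$. A matrix $X\in E$ has
zero diagonal. For every cyclic permutation $(i,j,l)$ of $(1,2,3)$ write
\[
X_{jl}=\rho_i+p_i\ ,\qquad X_{lj}=\rho_i-p_i\ .
\]
Then $t_0=\rho_1+\rho_2+\rho_3$ and $2t_i=3\rho_i-t_0-(p_l-p_j)$. So $E$ is given by
\begin{equation}\label{E}
\rho_i=\tfrac13(p_l-p_j)\ ,
\end{equation}
with $p=(p_1,p_2,p_3)$ arbitrary. Thus $\dim E=3$. It follows that the seven forms
span a space of dimension six, and (\ref{relation}) is the only linear relation
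between them.

\subsection{The quadratic form on $E$}

The constraints are linear, so the only second differential to consider is that of
the determinant. For $X\in E$ the matrix $Z=A+X$ has unit diagonal, its other
entries are $X_{ij}-\frac16$, and
\[
\det Z=1-\sum_{i<j}Z_{ij}Z_{ji}+Z_{12}Z_{23}Z_{31}+Z_{21}Z_{32}Z_{13}\ .
\]
The part of this expression which is quadratic in $X$ equals
\[
q=|p|^2-|\rho|^2-\frac13\sum_{i<j}\bigl(\rho_i\rho_j+p_ip_j\bigr)\ .
\]
Let $S=p_1+p_2+p_3$. By (\ref{E}) we have $\sum\rho_i=0$ and
$|\rho|^2=\frac19(3|p|^2-S^2)$. Hence
\begin{equation}\label{q}
q=\frac76|p|^2-\frac56|\rho|^2-\frac16S^2
=\frac89|p|^2-\frac2{27}S^2\ \geq\ \frac23|p|^2\ .
\end{equation}
So $q$ is positive definite on $E$. In Section \ref{local} we derive Theorem
\ref{variation} from (\ref{lambda})--(\ref{q}) and Theorem \ref{unique}.

\subsection{The blunted tetrahedron}\label{blunt}

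We now apply Theorem \ref{variation} to $K=K_\tau$.

\vskip .2cm
The body $K_\tau$ is contained in $T$ and contains the truncated tetrahedron $K_1$.
Each of the four corners of $T$ outside $K_1$ has volume $\frac1{27}\vol T$. The
part of $K_\tau$ in such a corner is a pyramid with the same base and with the apex
$v_k^\tau$, so its height is smaller by the factor $1-\tau$. Therefore
\begin{equation}\label{volume}
\vol K_\tau=\frac13\Bigl(1-\frac{4\tau}{27}\Bigr)\ .
\end{equation}

The points $v_k^\tau$ span a homothetic copy of $T$ with the ratio
$1-\frac{4\tau}9$. Thus
\[
\|x\|_T\leq\|x\|_{K_\tau}\leq\bigl(1-\tfrac{4\tau}9\bigr)^{-1}\|x\|_T\ .
\]
So $\eta\leq0$, and we may take $\varepsilon=\tau$. Since $K_\tau$ has all the
symmetries of $T$, the function $\eta$ is $W$-invariant.

\vskip .2cm
The edge-to-edge contacts are not affected by the blunting. Indeed,
\[
a_1=\tfrac12(v_2+v_3)-\bigl(\tfrac13v_0+\tfrac23v_1\bigr)
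\]
is a difference of two points of $K_1\subset K_\tau$. Hence $\eta(a_1)=0$, and by
symmetry $\eta(a_2)=\eta(a_3)=0$. As $\eta\leq0$, the maximum in the definition of
$L(\eta)$ equals zero.

\vskip .2cm
It remains to find $\eta(c_0)$. We have $g_0\in K_1$ and
$g_0-v_0^\tau=(1-\frac\tau3)c_0$. On the other hand, the function
$\frac12\langle n_0,\cdot\rangle$, which equals $1$ at $c_0$, takes values in
$[\frac\tau3,1]$ at all the points (\ref{Ktau}). These two facts give
$\|c_0\|_{K_\tau}=(1-\frac\tau3)^{-1}$. So $\eta(c_0)=-\frac\tau3+O(\tau^2)$ and
\[
\Delta(K_\tau)=\frac{49}{54}\Bigl(1-\frac\tau7+O(\tau^2)\Bigr)\ .
\]
Dividing (\ref{volume}) by this expression and using
$\frac4{27}-\frac17=\frac1{189}$, we obtain Theorem \ref{main}.
\ \rule{0.5em}{0.5em}

\section{Local minimum}\label{local}

In this section we prove Theorem \ref{variation}. The lower bound is a version of
the sufficient condition of \cite{OS} in which the constraints are allowed to move.
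Estimates along separate rays would not be enough here, because we do not know in
advance how the optimal lattice depends on $K$.

\vskip .2cm
Replacing $K$ by $w^{-1}K$, $w\in W$, preserves $\Delta(K)$ and replaces $\eta$ by
$\eta\circ w$. We shall use this without further comment.

\begin{lemma}\label{lip}
There is an absolute constant $r_0>0$ such that for $|X|\leq r_0$ the
$\|\cdot\|_K$-norms of the seven displaced contact vectors are
\[
1+s_i(X)-\eta(a_i)+O(\varepsilon|X|)\ ,\qquad
1+t_k(X)-\eta(c_k)+O(\varepsilon|X|)\ .
\]
\end{lemma}

\begin{proof}
On a ball of fixed small radius about a contact vector the norm $\|\cdot\|_T$ is
linear. So the function $-\eta=\|\cdot\|_K-\|\cdot\|_T$ is convex on this ball, and
its absolute value there is at most $C\varepsilon$. Such a function is
$C\varepsilon$-Lipschitz on the concentric ball of half the radius.
\end{proof}

\subsection{The upper bound}

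Let $M$ be the maximum which enters $L(\eta)$. Choose numbers
$s_i\geq\eta(a_i)$ and $t_i\geq\eta(c_i)$, $i=1,2,3$, with $\sum s_i=\sum t_i=M$,
and put $t_0=\eta(c_0)$. All seven numbers are $O(\varepsilon)$. Since
(\ref{relation}) is the only relation between our forms, these numbers are the
values of the forms at some matrix $X=O(\varepsilon)$. By (\ref{lambda}),
$\lambda(X)=L(\eta)$.

\vskip .2cm
By Lemma \ref{lip}, the seven displaced contact vectors have $\|\cdot\|_K$-norm at
least $1-C\varepsilon^2$. The remaining nonzero vectors of $\Gamma$ have
$\|\cdot\|_T$-norm at least $1+c$. The lattice $(A+X)\mathbb{Z}^3$ is the image of
$\Gamma$ under a map $\mathrm{Id}+O(\varepsilon)$, so for small $\varepsilon$ their
images have $\|\cdot\|_K$-norm greater than $1$. Hence this lattice becomes
$K$-admissible after a dilation by $1+O(\varepsilon^2)$, and
\[
\Delta(K)\leq\tfrac{49}{54}\bigl(1+L(\eta)+C\varepsilon^2\bigr)\ .
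\]
The same holds with $\eta\circ w$ in place of $\eta$, for every $w\in W$.

\subsection{The lower bound}

Let $\Lambda$ be $K$-critical. By the upper bound,
\begin{equation}\label{apriori}
\det\Lambda\leq\tfrac{49}{54}(1+C\varepsilon)\ ,
\end{equation}
and the lattice $(1+\varepsilon)\Lambda$ is $T$-admissible. By Mahler's theorem, any
sequence of such lattices with $\varepsilon\to0$ has a subsequence converging to a
$T$-admissible lattice of determinant at most $49/54$. By Theorem \ref{unique}, the
limit is one of the lattices $w\Gamma$. Thus, for any fixed $r\in(0,r_0]$ and for
$\varepsilon$ small in terms of $r$, we may assume that
\[
\Lambda=(A+X)\mathbb{Z}^3\ ,\qquad|X|\leq r\ .
\]
The absolute constant $r$ will be chosen in a moment; the constants $C$, $c$ below
do not depend on it.

\vskip .2cm
Since $\Lambda$ is $K$-admissible, Lemma \ref{lip} gives
\begin{equation}\label{constr}
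s_i(X)\geq\eta(a_i)-C\varepsilon|X|\ ,\qquad
t_k(X)\geq\eta(c_k)-C\varepsilon|X|\ .
\end{equation}
By (\ref{relation}), the sum $\sum s_i(X)$ is bounded from below by means of either
group of these inequalities. So (\ref{lambda}) yields
\begin{equation}\label{first}
\lambda(X)\geq L(\eta)-C\varepsilon|X|\ .
\end{equation}

Write $X=X'+X''$, with $X'\in E$ and $X''$ orthogonal to $E$. By (\ref{constr}),
each of the seven forms is at least $-C\varepsilon$ at $X$. The strictly convex
relation (\ref{convex}) then shows that each of them is at most
$\frac73\lambda(X)+C\varepsilon$. The seven forms determine $X''$, and therefore
\begin{equation}\label{normal}
|X''|\leq C\bigl(\lambda_++\varepsilon\bigr)\ ,\qquad
\lambda_+=\max\{\lambda(X),0\}\ .
\end{equation}

On $E$ the form $\lambda$ vanishes and $q$ is positive definite. So for small $r$ we
have $\det(A+X')\geq\frac{49}{54}(1+c|X'|^2)$. On the segment from $A+X'$ to $A+X$
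the differential of the determinant differs from $\frac{49}{54}\lambda$ by $O(|X|)$.
Hence
\begin{equation}\label{taylor}
\tfrac{54}{49}\det\Lambda\geq1+\lambda(X)+c|X'|^2-C|X|\,|X''|\ .
\end{equation}

From (\ref{apriori}), (\ref{normal}) and (\ref{taylor}) we get
$\lambda_+\leq C\varepsilon+Cr(\lambda_++\varepsilon)$. We fix $r$ so small that
$Cr\leq\frac12$ here. Then $\lambda_+\leq C\varepsilon$, and so
$|X''|\leq C\varepsilon$. Now (\ref{first}) and (\ref{taylor}) give
\[
\tfrac{54}{49}\det\Lambda\ \geq\
1+L(\eta)+c|X'|^2-C\varepsilon\bigl(|X'|+\varepsilon\bigr)
\ \geq\ 1+L(\eta)-C\varepsilon^2\ .
\]
This proves Theorem \ref{variation}.\ \rule{0.5em}{0.5em}

\section{Global minimum}\label{global}

In this section we prove Theorem \ref{unique}. Throughout, $\Lambda$ is a
$T$-critical lattice. Since $\Gamma$ is admissible, $\det\Lambda\leq49/54$.

\vskip .2cm
The first lemma is classical, see \cite{M,SD}. It expresses the necessity of a
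second-order condition of the type (B).

\begin{lemma}\label{six}
The lattice $\Lambda$ has at least six pairs of contact vectors.
\end{lemma}

\begin{proof}
For each pair $\pm x$ of contact vectors choose a linear form
$\ell_x\leq\|\cdot\|_T$ with $\ell_x(x)=1$. If there are at most five pairs, then
some symmetric matrix $Y\neq0$ satisfies all the equations $\ell_x(Yx)=0$. For small
$s>0$ both lattices $(\mathrm{Id}\pm sY)\Lambda$ are then admissible. But
$\det(\mathrm{Id}+sY)\det(\mathrm{Id}-sY)=\det(\mathrm{Id}-s^2Y^2)<1$, so one of
them has a smaller determinant than $\Lambda$.
\end{proof}

\subsection{Lattice points in the corners of the cube}

Let $Q=(-1,1)^3$ be the open cube. A nonzero point $x\in\Lambda\cap Q$ has
$|x|_1\geq2$. So none of its coordinates vanishes, and their signs form one of the
vectors $\pm n_k$. We call the numbers $1-|x_i|$ the \emph{defects} of $x$. They are
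positive, and their sum is at most $1$. The difference of two such points with the
same signs has $|\cdot|_\infty<1$ and $|\cdot|_1<2$, so the two points coincide.

\vskip .2cm
We say that the index $k\in\{0,1,2,3\}$ is \emph{occupied} if $\Lambda\cap Q$
contains a point with the signs $n_k$, and we denote this point by $u_k$. For
$m\neq k$, let $y_{km}$ be the defect of $u_k$ in the only coordinate in which $n_k$
and $n_m$ agree. Explicitly,
\[
\begin{array}{l}
u_0=(\ 1-y_{01}\,,\ 1-y_{02}\,,\ 1-y_{03}\ )\ ,\\[.3em]
u_1=(\ 1-y_{10}\,,\ y_{13}-1\,,\ y_{12}-1\ )\ ,\\[.3em]
u_2=(\ y_{23}-1\,,\ 1-y_{20}\,,\ y_{21}-1\ )\ ,\\[.3em]
u_3=(\ y_{32}-1\,,\ y_{31}-1\,,\ 1-y_{30}\ )\ .
\end{array}
\]
The symmetries of $T$ permute the indices $0,1,2,3$ arbitrarily. For occupied $k$ we
put
\[
R_k=\sum_{m\neq k}y_{km}\leq1\ ,\qquad P_k=\prod_{m\neq k}y_{km}\leq\frac1{27}\ .
\]
The point $u_k$ is a contact vector exactly when $R_k=1$. If both $k$ and $m$ are
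occupied, we put $\sigma_{km}=y_{km}+y_{mk}$.

\vskip .2cm
The next lemma is a count of overlaps in the manner of Blichfeldt, see \cite{GL}.

\begin{lemma}\label{overlap}
One has $\sum P_k\geq1-\det\Lambda\geq\frac5{54}$, the sum being taken over the
occupied indices. In particular, at least three indices are occupied.
\end{lemma}

\begin{proof}
Let $\nu(z)$ be the number of the unit cubes $x+\frac12Q$, $x\in\Lambda$, which
contain the point $z$. Integrating over a fundamental domain of $\Lambda$ we get
$\int\nu=1$ and
\[
\int\nu(\nu-1)=\sum_{x\in\Lambda\setminus\{0\}}
\vol\bigl(\tfrac12Q\cap(x+\tfrac12Q)\bigr)=2\sum P_k\ .
\]
Since $\nu-\frac12\nu(\nu-1)\leq1$ for every integer $\nu$, we have
$1-\sum P_k\leq\det\Lambda$. Two occupied indices would give at most
$\frac2{27}<\frac5{54}$.
\end{proof}

\begin{lemma}\label{contacts}
{\rm (i)} If $k\neq m$ are occupied, then $\sigma_{km}\leq1$, and $u_k+u_m$ can be a
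contact vector only if $\sigma_{km}=1$.

\vskip .1cm\noindent
{\rm (ii)} If all four indices are occupied, then every contact vector is of the
form $\pm u_k$ or $\pm(u_k+u_m)$.

\vskip .1cm\noindent
{\rm (iii)} Let the index $0$ be unoccupied. Then a contact vector which is not of
these forms has, after a change of sign, one coordinate equal to $1$ and the other
two in $(0,1)$. For each position of the coordinate $1$ there is at most one such
vector.
\end{lemma}

\begin{proof}
(i) By symmetry it is enough to consider
\[
u_0+u_1=(\,2-\sigma_{01}\,,\ y_{13}-y_{02}\,,\ y_{12}-y_{03}\,)\ .
\]
The absolute values of the last two coordinates add up to at most $2-\sigma_{01}$.
If $\sigma_{01}>1$, this nonzero vector has norm less than $1$, which is impossible.
If $\sigma_{01}<1$, its norm is greater than $1$.

\vskip .2cm
(ii), (iii) The contact vectors inside $Q$ are among the $\pm u_k$. Any other
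contact vector is, up to a change of sign and a permutation of coordinates, of the
form $x=(1,x_2,x_3)$ with $|x_2|+|x_3|\leq1$. The points of $\Lambda\cap Q$ with a
positive first coordinate are those of
\[
u_0\ ,\quad u_1\ ,\quad-u_2\ ,\quad-u_3
\]
which exist. Their last two coordinates have the signs $(+,+)$, $(-,-)$, $(-,+)$,
$(+,-)$, respectively.

\vskip .2cm
Suppose that $(x_2,x_3)$ lies in the closed quadrant of one of these points, $u$.
Then $x-u$ belongs to $Q$ and has a positive first coordinate. So $x=u+u'$, with
$u'$ from the same list. Any two coordinates of $u$ have absolute values adding up
to more than $1$, and the same is true for $u'$. If $u$ and $u'$ had the same sign
in the second or the third coordinate, we would get $|x|_1>2$. Hence $x=u_0+u_1$ or
$x=-u_2-u_3$. This proves (ii).

\vskip .2cm
In the situation of (iii) the only remaining possibility is $x_2,x_3>0$, and then
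$x_2,x_3<1$. The difference of two such vectors has first coordinate $0$ and norm
less than $1$, so it vanishes.
\end{proof}

We think of the indices as the vertices of a complete graph. Its edge $km$ is
\emph{tight} if $\sigma_{km}=1$. The arrow $k\to m$ is \emph{dominant} if
$y_{km}\geq\sigma_{jl}$, where $j,l$ are the two remaining indices.

\begin{lemma}\label{dominant}
Suppose that the three indices different from $m$ are occupied. Then either some
arrow $k\to m$ is dominant, or $m$ is occupied and $u_0+u_1+u_2+u_3=0$.
\end{lemma}

\begin{proof}
Let $m=0$. The $i$-th coordinate of the vector $-(u_1+u_2+u_3)$ is
$1+y_{i0}-\sigma_{jl}$, where $\{i,j,l\}=\{1,2,3\}$. It is positive by Lemma
\ref{contacts}(i). If no arrow $i\to0$ is dominant, then all three coordinates are
less than $1$, and the vector is $u_0$.
\end{proof}

Put $f(\alpha)=\frac14\alpha^2(1-\alpha)$. If the edge $km$ is tight, then
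$y_{mk}=1-y_{km}$, and the other two defects of $u_m$ add up to at most $y_{km}$.
Thus
\begin{equation}\label{tight}
P_m\leq f(y_{km})\qquad\text{for a tight edge }km\ ,
\end{equation}
with equality only if these two defects are both equal to $\frac12y_{km}$.

\begin{lemma}\label{cubic}
If $\alpha_1,\alpha_2,\alpha_3\geq0$ and $\alpha_1+\alpha_2+\alpha_3\leq1$, then
\[
F(\alpha_1,\alpha_2,\alpha_3):=
\alpha_1\alpha_2\alpha_3+f(\alpha_1)+f(\alpha_2)+f(\alpha_3)\leq\frac5{54}\ ,
\]
with equality only for $\alpha_1=\alpha_2=\alpha_3=\frac13$.
\end{lemma}

\begin{proof}
In terms of the elementary symmetric functions $e_1,e_2,e_3$ of the $\alpha_i$,
\[
4F=e_3+(3e_1-2)e_2+e_1^2(1-e_1)\ .
\]
We use the inequalities $e_3\leq e_1^3/27$ and $e_2\leq e_1^2/3$. If
$e_1\leq\frac23$, then $4F\leq\frac1{27}+\frac4{27}<\frac{10}{27}$. If
$e_1>\frac23$, then $4F\leq\frac1{27}e_1^3+\frac13e_1^2\leq\frac{10}{27}$, and
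equality requires $e_1=1$ and equal $\alpha_i$.
\end{proof}

\subsection{Three occupied corners}

Suppose that exactly three indices are occupied, say $1,2,3$. We shall derive a
contradiction.

\vskip .2cm
At most one edge is tight. Indeed, if the edges $12$ and $13$ were tight, then
(\ref{tight}) and Lemma \ref{cubic} would give
\[
P_1+P_2+P_3\leq F(y_{10},y_{12},y_{13})-f(y_{10})<\tfrac5{54}\ ,
\]
contrary to Lemma \ref{overlap}.

\vskip .2cm
So at most four pairs of contact vectors are of the form $\pm u_k$ or
$\pm(u_k+u_m)$. By Lemma \ref{six} there are at least two further pairs. By Lemma
\ref{contacts}(iii) we may assume that they are represented by
\[
x=(1,x_2,x_3)\ ,\qquad x'=(x_1',1,x_3')\ ,\qquad x_2,\,x_3,\,x_1',\,x_3'\in(0,1)\ .
\]
The difference $x-x'$ lies in $Q$, and its first two signs are $(+,-)$. So it equals
$u_1$ or $-u_2$. Exchanging the first two coordinates if necessary, we assume that
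$x-x'=u_1$. This means that
\[
x_1'=y_{10}\ ,\qquad x_2=y_{13}\ ,\qquad x_3'=x_3+1-y_{12}\ .
\]
Since $x_1'+x_3'\leq1$, we obtain $y_{12}\geq y_{10}+x_3$.

\vskip .2cm
Next, consider
\[
x+u_2=(\,y_{23}\,,\ x_2+1-y_{20}\,,\ x_3+y_{21}-1\,)\ .
\]
If $x_2<y_{20}$, this vector lies in $Q$ and its first two signs are $(+,+)$. As $0$
is unoccupied, it then equals $-u_3$. So $x=-u_2-u_3$, contrary to the choice of
$x$. Hence $x_2\geq y_{20}$. In the same way, considering $x+u_3$, we get
$x_3\geq y_{30}$. Thus
\begin{equation}\label{three}
y_{13}\geq y_{20}\ ,\qquad y_{12}\geq y_{10}+y_{30}\ .
\end{equation}

By (\ref{three}), $\sigma_{13}>y_{20}$ and $\sigma_{12}>y_{30}$, so the arrows
$2\to0$ and $3\to0$ are not dominant. By Lemma \ref{dominant}, the arrow $1\to0$ is
dominant, that is, $y_{10}\geq y_{23}+y_{32}$. Together with (\ref{three}) this
gives
\[
1\geq y_{10}+y_{12}+y_{13}\geq2y_{10}+y_{20}+y_{30}\geq2\gamma_2+2\gamma_3\ ,
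\]
where $\gamma_2=y_{23}+\frac12y_{20}$ and $\gamma_3=y_{32}+\frac12y_{30}$. We have
$y_{23}y_{20}\leq\frac12\gamma_2^2$ and $y_{21}\leq1-\gamma_2$. Hence
$P_2\leq2f(\gamma_2)$, and similarly $P_3\leq2f(\gamma_3)$.

\vskip .2cm
By Lemma \ref{overlap}, each $P_k$ is at least
$\frac5{54}-\frac2{27}=\frac1{54}$. The function $f$ increases on $[0,\frac12]$, and
$2f(\frac15)=\frac2{125}<\frac1{54}$. Therefore $\gamma_2,\gamma_3>\frac15$. Since
$\gamma_2+\gamma_3\leq\frac12$, both numbers are less than $\frac3{10}$, and one of
them is at most $\frac14$. So
\[
P_2+P_3\leq2f\bigl(\tfrac14\bigr)+2f\bigl(\tfrac3{10}\bigr)
=\frac3{128}+\frac{63}{2000}<0.055<\frac1{18}\ .
\]
Then $P_1+P_2+P_3<\frac1{27}+\frac1{18}=\frac5{54}$, which contradicts Lemma
\ref{overlap}.

\subsection{Four occupied corners}

We now know that all four indices are occupied.

\vskip .2cm
Suppose first that $u_0+u_1+u_2+u_3=0$. Then opposite edges have equal values of
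$\sigma$ and give the same pair $\pm(u_k+u_m)$. By Lemma \ref{contacts}, the contact
vectors are among the seven pairs $\pm u_k$, $\pm(u_0+u_i)$. By Lemma \ref{six}, at
least two of the edges $01$, $02$, $03$ are tight. Hence
\[
R_0+R_1+R_2+R_3=2(\sigma_{01}+\sigma_{02}+\sigma_{03})>4\ ,
\]
which is impossible.

\vskip .2cm
So, by Lemma \ref{dominant}, every vertex is the head of a dominant arrow. If the
edge $km$ carries a dominant arrow, then $\sigma_{km}>\sigma_{jl}$, and the opposite
edge $jl$ carries none. Thus the edges carrying dominant arrows meet pairwise and
cover all four vertices. Such edges form a star, and we may assume that its center
is $0$. Then the three arrows $0\to i$ are dominant:
\begin{equation}\label{star}
\alpha_i:=y_{0i}\geq\sigma_{jl}\ ,\qquad\{i,j,l\}=\{1,2,3\}\ .
\end{equation}
In particular, the edges $jl$ are not tight. Again the contact vectors are among the
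seven pairs $\pm u_k$, $\pm(u_0+u_i)$.

\vskip .2cm
We claim that all three edges $0i$ are tight. Suppose that $03$ is not. By Lemma
\ref{six} the other six pairs are contact vectors, so $R_1=R_2=R_3=1$ and
$\sigma_{01}=\sigma_{02}=1$. Then
\[
\sigma_{12}+\sigma_{13}+\sigma_{23}=\sum_{i=1}^3(R_i-y_{i0})
=\sum_{i=1}^3(1-\sigma_{0i}+\alpha_i)>\alpha_1+\alpha_2+\alpha_3\ ,
\]
contrary to (\ref{star}). The claim follows.

\vskip .2cm
Now Lemma \ref{overlap}, the inequality (\ref{tight}) and Lemma \ref{cubic} give
\[
\frac5{54}\leq1-\det\Lambda\leq\sum_{k=0}^3P_k
\leq F(\alpha_1,\alpha_2,\alpha_3)\leq\frac5{54}\ .
\]
So we have equalities throughout. Thus $\det\Lambda=\frac{49}{54}$, and
\[
y_{0i}=\tfrac13\ ,\qquad y_{i0}=\tfrac23\ ,\qquad y_{ij}=\tfrac16
\qquad(i,j\in\{1,2,3\},\ i\neq j)\ .
\]
In other words, $u_k=c_k$ for all $k$. The lattice $\Lambda$ therefore contains the
vectors $a_i=c_0+c_i$. Since $\det\Lambda=\det\Gamma$, we conclude that
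$\Lambda=\Gamma$. All the relabelings made on the way are realized by elements of
$W$, so Theorem \ref{unique} is proved.\ \rule{0.5em}{0.5em}

\section{Discussion}\label{discussion}

\noindent{\bf Remark 1.} The choice of the trisection points is essential. Let us
cut the corners at the fraction $\theta\leq\frac13$ of the edges, and lower each
apex by the fraction $h\leq\theta$ of the height of $T$. The calculation of
Subsection \ref{blunt} applies without change. The volume is multiplied by
$1-4\theta^2h$, and the lattice packing density becomes
\[
\frac{18}{49}\Bigl(1+\Bigl(\frac37-4\theta^2\Bigr)h+O(h^2)\Bigr)\ .
\]
So an ordinary small truncation, $\theta=h$, \emph{increases} the density. Within
this family, a decrease in the first order occurs only for
$\theta>\sqrt{3/28}\approx0.327$.

\vskip .2cm
\noindent{\bf Remark 2.} The function $\delta_L$ is continuous in the Hausdorff
metric. Hence the bodies which violate (\ref{guess}) form an open set, with $T$ on
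its boundary. In particular, there are smooth strictly convex bodies among them.

\vskip .2cm
\noindent{\bf Remark 3.} Theorem \ref{main} shows that the minimum of $\delta_L$ in
dimension three is smaller than $18/49$, but it does not determine this minimum or
the body which attains it. Because of the compactness argument in Section
\ref{local}, we have not given a numerical range for $\tau$. Our results concern
lattice packings only. They do not decide whether the tetrahedron is the worst body
for arbitrary packings by translates.

\begin{thebibliography}{BMP}

\bibitem[BH]{BH} U. Betke and M. Henk, {\it Densest lattice packings of
3-polytopes}, Comput. Geom. {\bf 16} (2000), 157--186.

\bibitem[BK]{BK} A. Bezdek and W. Kuperberg, {\it Dense packing of space with
various convex solids}, in: Geometry -- Intuitive, Discrete, and Convex, Bolyai
Soc. Math. Stud. {\bf 24}, 2013.

\bibitem[BMP]{BMP} P. Brass, W. Moser and J. Pach, {\it Research Problems in
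Discrete Geometry}, Springer, 2005.

\bibitem[F]{F} I. F\'ary, {\it Sur la densit\'e des r\'eseaux de domaines
convexes}, Bull. Soc. Math. France {\bf 78} (1950), 152--161.

\bibitem[G]{G} H. Groemer, {\it \"Uber die dichteste gitterf\"ormige Lagerung
kongruenter Tetraeder}, Monatsh. Math. {\bf 66} (1962), 12--15.

\bibitem[GL]{GL} P. M. Gruber and C. G. Lekkerkerker, {\it Geometry of Numbers},
2nd ed., North-Holland, 1987.

\bibitem[H]{H} D. J. Hoylman, {\it The densest lattice packing of tetrahedra},
Bull. Amer. Math. Soc. {\bf 76} (1970), 135--137.

\bibitem[K1]{K1} Y. Kallus, {\it The 3-ball is a local pessimum for packing}, Adv.
Math. {\bf 264} (2014), 355--370; arXiv:1212.2551.

\bibitem[K2]{K2} Y. Kallus, {\it Pessimal packing shapes}, Geom. Topol. {\bf 19}
(2015), 343--363; arXiv:1305.0289.

\bibitem[M]{M} H. Minkowski, {\it Dichteste gitterf\"ormige Lagerung kongruenter
K\"orper}, Nachr. Ges. Wiss. G\"ottingen (1904), 311--355.

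\bibitem[OS]{OS} O. Ogievetsky and S. Shlosman, {\it Extremal cylinder
configurations I: Configuration $C_{\mathfrak m}$}, arXiv:1812.09543.

\bibitem[RS]{RS} C. A. Rogers and G. C. Shephard, {\it The difference body of a
convex body}, Arch. Math. {\bf 8} (1957), 220--233.

\bibitem[SD]{SD} H. P. F. Swinnerton-Dyer, {\it Extremal lattices of convex
bodies}, Proc. Cambridge Philos. Soc. {\bf 49} (1953), 161--162.

\bibitem[X]{X} F. Xue, {\it A proof of the Reinhardt conjecture}, arXiv:2611.21470.

\end{thebibliography}

\end{document}
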